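# A spacing-based method for estimating a manifold under additive noise at the minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Points are drawn on an unknown $d$-dimensional manifold $M\subset\mathbb R^D$ and then displaced by independent errors. The errors lie in a ball of radius $\sigma$, and their density decays at its boundary with exponent $\beta\ge0$. The optimal rate for recovering $M$ in Hausdorff distance was left open by Genovese, Perone-Pacifico, Verdinelli and Wasserman, even for planar curves. We prove that it is $(\log n/n)^{1/(d+1+\beta)}$, whatever the value of $D$, when $\sigma$ is smaller than the reach of $M$. The rate is attained by the tube around the sample whose maximal spacing is smallest. This estimator does not use $d$, $\sigma$, $\beta$, the reach or the law of the errors. We also find the minimax rate when the noise is large compared with the reach, where the exponent drops to $1/(d+3/2+\beta)$.

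*Keywords:* manifold estimation, filaments, additive noise, maximal spacing, minimax rate

## 1. Introduction

Manifold estimation is the task of recovering a compact $d$-dimensional set $M\subset\mathbb R^D$ from points scattered around it. Filaments of galaxies and blood vessels in an image are typical examples. The simplest description of the scatter is additive. One observes an i.i.d. sample $\mathcal X_n=\{X_1,\dots,X_n\}$ from
$$X=\xi+Z,\tag{1}$$
where $\xi$ has support $M$ and the error $Z$ is independent of $\xi$.

What can be achieved depends on the errors. Without them, the optimal rate for manifolds without boundary is $(\log n/n)^{2/d}$, see Genovese et al. (2012c) and Kim and Zhou (2015). Divol (2021) attains it adaptively. With Gaussian errors of fixed variance the rates are logarithmic (Genovese et al., 2012c), and later work often measures accuracy in terms of a small noise level, see Fefferman et al. (2019) or Li and Yao (2026). Polynomial rates at a fixed noise level are known when the errors are perpendicular to $M$ (Genovese et al., 2012b) or the sample is uniform on a tube around $M$ (Aizenbud and Sober, 2021). In these two models the density of $X$ jumps at the boundary of its support, and neither has the form (1).

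Bounded additive errors were studied by Genovese et al. (2012a) for curves in the plane. Their error density is supported on a disc of radius $\sigma$, smaller than the thickness of the curve, and behaves like $(\sigma-|z|)^\beta$ near the edge. They identified $M$ with the medial axis of the support of $X$ and obtained the rate $(\log n/n)^{1/(\beta+5/2)}$. They pointed out that the optimal rate was unknown. Spherically symmetric errors, and adaptation to $d$, $\sigma$ and the reach, are also among the closing questions of Genovese et al. (2012b).

Better support estimators help only in part. Under (1), the density of $X$ vanishes at the boundary of its support with exponent $\alpha=\beta+d/2$. The rate for a general smooth support then has exponent $2/(D+1+2\alpha)$, see Aaron and Bodart (2016). This agrees with our exponent for hypersurfaces but deteriorates as $D$ grows. To our knowledge, neither a rate free of $D$ nor a sharp lower bound was available for this model. This paper provides both.

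The starting point is an idea of Rodríguez-Casal and Saavedra-Nieves (2014), who built on Janson (1987) and Berrendero et al. (2012). They chose the radius of an $r$-convex hull by observing that a fitted set with the wrong geometry contains a large spacing, that is, a large ball without sample points. We apply this principle to tubes around manifolds, with two changes. Besides balls, we look for empty belts along the boundary of the tube, which removes the dependence on $D$. We also minimize the maximal spacing instead of comparing it with a critical value, so the law of the sample need not be known.

Errors are measured by the Hausdorff distance
$$d_H(A,A')=\max\Big\{\sup_{a\in A}d(a,A'),\ \sup_{a'\in A'}d(a',A)\Big\}.$$
The closed ball with center $x$ and radius $r$ is $B_r[x]$, and $A\oplus r=\{x:d(x,A)\le r\}$. The letters $c,C$ denote positive constants that depend only on the parameters of the model.

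Section 2 describes the model and Section 3 defines the estimator. The minimax rates are stated in Section 4. All proofs are collected in Section 5.

## 2. Shape and noise conditions

The reach of a closed set $A$ is the supremum of those $r$ such that every point of $A\oplus r$ has a unique nearest point in $A$. The normal cone $N_q(A)$ is the polar of the tangent cone at $q\in A$. For a manifold it is the normal space at interior points, and a half-space of $(T_q\partial A)^\perp$ at points of the boundary $\partial A$.

We use the following facts from Federer (1959, Theorem 4.8). Let $\operatorname{reach}(A)\ge r$. If $0<d(x,A)<r$ and $q$ is the projection of $x$ on $A$, then $x-q\in N_q(A)$ and $d(\cdot,A)$ has gradient $(x-q)/|x-q|$ at $x$. Moreover, for $p,q\in A$ and $v\in N_q(A)$,
$$v\cdot(p-q)\le\frac{|v||p-q|^2}{2r},\qquad\text{that is,}\qquad |q+v-p|^2\ge|v|^2+\Big(1-\frac{|v|}r\Big)|p-q|^2.\tag{2}$$
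In particular, $d(q+v,A)=|v|$ when $|v|\le r$.

Fix integers $1\le d<D$, positive numbers $\sigma,\tau,R,b$, and $\beta\ge0$. Two conditions are imposed on (1).

**(M)** $M\subset B_R[0]$ is a compact $d$-dimensional $C^2$ submanifold, not necessarily connected, with reach at least $\tau$. Its boundary is empty or has reach at least $\tau$. The law $\mu$ of $\xi$ has support $M$, and $bt^d\le\mu(B_t[q])\le t^d/b$ for $q\in M$ and $0<t\le\tau$.

**(N)** $Z$ has a density $k$ that vanishes outside $B_\sigma[0]$ and satisfies $k(z)\ge b(\sigma-|z|)^\beta$ for $|z|<\sigma$.

The condition on $\mu$ holds, for some $b$, when $\mu$ has a density on $M$ bounded away from zero and infinity. No symmetry of $k$ is required. The closed and open filaments of Genovese et al. (2012a) correspond to $d=1$, $D=2$ and $\sigma<\tau$.

**Definition 2.1.** $\mathcal P$ is the class of models satisfying (M) and (N). The subclass $\mathcal P_0$ consists of those in which $M$ has no boundary and the error density is
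$$k_\beta(z)=c_\beta\,(\sigma^2-|z|^2)^\beta\,\mathbf 1\{|z|<\sigma\},$$
with $c_\beta$ a normalizing constant. For $\beta=0$ the errors are uniform on a ball.

Throughout, $R$ is large enough and $b$ is small enough, in terms of $d,D,\sigma,\tau,\beta$, for $\mathcal P_0$ to contain the examples built in Section 5. We write
$$\gamma_n=\Big(\frac{\log n}{n}\Big)^{1/(d+1+\beta)}.$$

## 3. Selection of the tube

A *tube* is a pair $(A,s)$, where $s>0$ and $A$ is a compact $C^2$ submanifold with reach at least $s$. It may have boundary, and it may have any dimension smaller than $D$. When $\sigma<\tau$, the pair $(M,\sigma)$ is a tube and $M\oplus\sigma$ is the support of $X$.

**Definition 3.1.** Let $(A,s)$ be a tube, $q\in A$ and $\theta,\delta\in(0,1/2]$. The following subsets of $B_s[q]$ are called *probes*.

(i) A closed ball of radius $\theta s$ contained in $B_s[q]$. Its *size* is $\theta^D$.

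(ii) For a unit vector $v\in N_q(A)$, the *belt* with parameters $(\theta,\delta)$. It consists of the points $q+y+x\in B_s[q]$ such that
$$x\perp N_q(A),\qquad |y|\ge(1-\delta)s,\qquad y=\lambda(v+\theta u)$$
for some $\lambda\ge0$ and some $u\in N_q(A)$ with $|u|\le1$. Its size is $\theta^D\delta$.

The *maximal spacing* $\Delta_n(A,s)$ is the supremum of the sizes of the probes that contain no point of $\mathcal X_n$.

For fixed $\theta$, a belt at an interior point of $M$ has width of order $\delta$ in one direction and $\sqrt\delta$ in the $d$ tangent directions. In the other $D-d-1$ directions its width does not shrink. This is why $D$ will not appear in the rate.

**Definition 3.2.** A tube is *admissible* if
$$\mathcal X_n\subset A\oplus s\subset B_{\log n}[0]\qquad\text{and}\qquad \operatorname{reach}(A)\ge s+1/\log n .$$
The estimator $(\hat M,\hat\sigma)$ is any admissible tube whose maximal spacing is within $1/n$ of the infimum over admissible tubes. If none is admissible, it is $(\{0\},0)$.

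Our bounds hold for every such choice, with outer expectations if the choice is not measurable. Two facts justify the definition. The first is that the true tube has a small maximal spacing.

**Proposition 3.3.** Let $\sigma<\tau$. For every model in $\mathcal P$ and $n\ge2$, we have $\Delta_n(M,\sigma)\le C\gamma_n$ with probability at least $1-n^{-2}$.

The second is deterministic. If two nearby tubes contain the sample, then one of them has an empty belt whose depth is proportional to their distance.

**Proposition 3.4.** Let $\operatorname{reach}(M)\ge\tau>\sigma$. There are $\theta,c_*\in(0,1/2]$ and $C$, depending only on $\sigma$ and $\tau$, with the following property. Let $(A,s)$ be a tube such that
$$\Gamma:=d_H(A,M)+|s-\sigma|\le c_*,$$
and suppose that both $A\oplus s$ and $M\oplus\sigma$ contain $\mathcal X_n$. Let $\delta\le c_*$. If every belt with parameters $(\theta,\delta)$ of either tube contains a sample point, then $\Gamma\le C\delta$.

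## 4. Main results

The first theorem gives the rate of the estimator. Note that Definition 3.2 involves none of $d,\sigma,\tau,\beta,R,b$.

**Theorem 4.1.** Let $\sigma<\tau$. For all large $n$,
$$\sup_{\mathcal P}\ \mathbb E\big[d_H(\hat M,M)+|\hat\sigma-\sigma|\big]\le C\Big(\frac{\log n}{n}\Big)^{1/(d+1+\beta)}.$$

Neither the exponent nor the logarithm can be improved, even if the error law is known.

**Theorem 4.2.** For any $\sigma,\tau>0$ and all large $n$,
$$\inf_{\tilde M}\ \sup_{\mathcal P_0}\ \mathbb E\,d_H(\tilde M,M)\ge c\Big(\frac{\log n}{n}\Big)^{1/(d+1+\beta)},$$
where the infimum is over all estimators. The bound remains true if $M$ is required to be connected and $\mu$ to be uniform on $M$.

Thus $\gamma_n$ is the minimax rate on both $\mathcal P$ and $\mathcal P_0$ when $\sigma<\tau$, and adaptation costs only a constant factor. For planar filaments the optimal exponent is $1/(\beta+2)$, against the exponent $1/(\beta+5/2)$ of Genovese et al. (2012a).

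**Remark 4.3.** Suppose instead that $X$ has a density that is bounded below on $M\oplus\sigma$ and vanishes elsewhere, as under perpendicular noise. The volume computation in the proof of Proposition 3.3 shows that a probe of size $t$ then has probability at least $ct^{(d+2)/2}$. The rest of the proof is unchanged. So the same estimator reaches the rate $(\log n/n)^{2/(d+2)}$ of Genovese et al. (2012b) without knowing $d$, $\sigma$ or the reach.

It is natural to ask whether the condition $\sigma<\tau$ is needed. For larger noise, the boundary of the tube around one piece of $M$ can be covered by points coming from other pieces, and spacings no longer locate that piece. The next theorem shows that this slows down every estimator. Put
$$\gamma_n^*=\Big(\frac{\log n}{n}\Big)^{1/(d+3/2+\beta)}\ \text{ if }(d,\beta)\ne(1,0),\qquad \gamma_n^*=n^{-2/5}\ \text{ if }(d,\beta)=(1,0).$$

**Theorem 4.4.** The following statements hold for all large $n$.

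(a) For any $\sigma,\tau>0$ there is an estimator $\tilde M$, which uses the parameters of the model, such that $\sup_{\mathcal P_0}\mathbb E\,d_H(\tilde M,M)\le C\gamma_n^*$.

(b) If $\sigma>2\tau$, or if $\sigma>\tau$ and $d=D-1$, then $\inf_{\tilde M}\sup_{\mathcal P_0}\mathbb E\,d_H(\tilde M,M)\ge c\gamma_n^*$.

**Remark 4.5.** For hypersurfaces, including planar curves, the rate therefore changes exactly at $\sigma=\tau$. At that value, and for $\tau\le\sigma\le2\tau$ in higher codimension, we only show that it lies between $\gamma_n$ and $\gamma_n^*$. We do not study the computation of either estimator.

## 5. Proofs

### Proof of Proposition 3.3

We first show that every probe $K$ of $(M,\sigma)$ satisfies
$$\mathbb P(X\in K)\ge c\,\operatorname{size}(K)^{d+1+\beta}.\tag{3}$$

*Balls.* Let $K=B_{\theta\sigma}[x]\subset B_\sigma[q]$. Then $X\in K$ whenever $|\xi-q|\le\theta\sigma/2$ and $|Z-(x-q)|\le\theta\sigma/2$. On the latter set $k\ge c\theta^\beta$. Hence $\mathbb P(X\in K)\ge c\theta^{d+D+\beta}$, which gives (3).

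*Belts.* Let $K$ be the belt given by $q,v,\theta,\delta$, and put $t=\theta\delta$. Let $L$ be the linear span of $N_q(M)$ and $P_L$ the orthogonal projection on it. Then $\dim L=D-j$, where $j=d$ if $q\notin\partial M$ and $j=d-1$ otherwise.

The set $N_q(M)\cap B_1[0]$ contains a ball of $L$ of radius $1/2$. So there is a unit vector $w\in L$ such that every $y\in L$ with $|y/|y|-w|\le\theta/3$ has the form $\lambda(v+\theta u)$ of Definition 3.1. Let $G$ be the set of points $y+x$, with $y\in L$ and $x\perp L$, such that
$$\Big|\frac y{|y|}-w\Big|\le\frac\theta6,\qquad 1-\frac t2\le\frac{|y|}\sigma\le1-\frac t4,\qquad |x|^2\le\frac{\sigma^2t}8 .$$
Its volume is at least $c\theta^{D-j-1}t^{1+j/2}$. Its points have squared norm at most $\sigma^2(1-t/4)$, so $k\ge ct^\beta$ on $G$.

For a small constant $\varepsilon$, let
$$H=\{p:\ |p-q|^2\le\varepsilon t,\ |P_L(p-q)|\le\varepsilon t\}.$$
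Adding $p-q$, with $p\in H$, to a point of $G$ changes $y$ by at most $\varepsilon t$ and the squared norm by at most $C\sqrt\varepsilon\,t$. Since $t\le\min(\theta,\delta)$, we can fix $\varepsilon$ so that $H+G\subset K$.

We claim that $\mu(H)\ge ct^{d-j/2}$. If $j=d$, then (2) gives $M\cap B_{c\sqrt t}[q]\subset H$, and (M) applies. Let $j=d-1$. Small balls of radius $r$ centered on $\partial M$ meet it in a $(d-1)$-volume of order $r^{d-1}$, because its reach is at least $\tau$. So $\partial M\cap B_{c\sqrt t}[q]$ contains at least $c't^{-(d-1)/2}$ points that are $t$-separated. By (2) for $\partial M$, balls of radius $c''t$ around these points lie in $H$, if $c$ and $c''$ are small. These balls are disjoint and each has mass of order $t^d$. The claim follows.

By independence,
$$\mathbb P(X\in K)\ge\mu(H)\,\mathbb P(Z\in G)\ge c\,\theta^{D-1}(\theta\delta)^{d+1+\beta},$$
which gives (3).

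The normal cones of $M$ are subspaces or half-subspaces. So all probes belong to a semialgebraic family that depends only on $D$, and such a family has a finite VC dimension $V$ (Stengle and Yukich, 1989). For $n\eta\ge8$, the probability that some set of the family has mass at least $\eta$ and contains no sample point is at most $2(2n+1)^V2^{-n\eta/2}$ (Blumer et al., 1989). Take $\eta=C\log n/n$ and use (3). $\square$

### Proof of Proposition 3.4

We need a direction that is normal to two manifolds at once.

**Lemma 5.1.** Let $A_1,A_2$ be compact $C^2$ submanifolds of dimension less than $D$. Suppose that $a=\max_{A_1}d(\cdot,A_2)$ is smaller than $\operatorname{reach}(A_2)$ and is attained at $q$. Let $q'$ be the projection of $q$ on $A_2$. Then $q-q'=av$ for some unit vector $v\in N_q(A_1)\cap N_{q'}(A_2)$.

*Proof.* If $a>0$, then $v=(q-q')/a$ lies in $N_{q'}(A_2)$. It is the gradient of $d(\cdot,A_2)$ at a maximum over $A_1$, so it also lies in $N_q(A_1)$. If $a=0$, then $A_1\subset A_2$ and any unit vector of $N_q(A_2)$ will do. $\square$

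Assume $c_*\le\min(\sigma,\tau-\sigma,1)/4$. The value of $\theta$ is chosen at the end, and the constants below do not depend on it. Let $(A_1,s_1)$ and $(A_2,s_2)$ be the two tubes, in either order. Take $q,q',v$ and $a_1=a\le\Gamma$ from Lemma 5.1.

The belt of the first tube at $(q,v)$ contains a sample point $z=q+y+x$, with $y=\lambda(v+\theta u)$. Definition 3.1 gives
$$|x|\le C\sqrt\delta,\qquad |\lambda-s_1|\le C(\theta+\delta).$$
Since $z$ lies in the second tube, there is $p\in A_2$ with $|z-p|\le s_2$.

*Step 1: $|p-q|^2\le C(\Gamma+\delta)$.* Put $z_1=q+y$ and $t=d(z_1,M)$. As $d(z_1,A_1)=|y|$, we have $\sigma-C(\Gamma+\delta)\le t\le\sigma+\Gamma$. In particular $1-t/\tau\ge c$.

Let $\pi$ be the projection of $z_1$ on $M$. Let $w$ be any point with $d(w,M)\le\Gamma$ and $|z_1-w|\le4\sigma$. Applying (2) to $M$, at a point of $M$ nearest to $w$, gives
$$c\,|w-\pi|^2\le|z_1-w|^2-\sigma^2+C(\Gamma+\delta).$$
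Use this for $w=q$ and $w=p$. We have $|z_1-q|^2\le\sigma^2+C\Gamma$ and, because $x\perp y$,
$$|z_1-p|^2=|z-p|^2-|x|^2+2x\cdot(p-q)\le\sigma^2+C\Gamma+C\sqrt\delta\,|p-q|.$$
Hence $|p-q|^2\le C(\Gamma+\delta+\sqrt\delta\,|p-q|)$, which proves Step 1.

*Step 2: comparison of the tubes.* Put $e=p-q'$, so that $|e|^2\le C(\Gamma+\delta)$. By (2) for $A_2$,
$$v\cdot e\le|e|^2/(2s_2).$$
Choose $p_1\in A_1$ within $\Gamma$ of $p$. Then $|e-(p_1-q)|\le2\Gamma$, and (2) for $A_1$ gives $u\cdot e\le C(\Gamma+\delta)$.

Write $E=(\theta+\Gamma)\Gamma+\delta+\sqrt{\delta\Gamma}$. We have $z-p=(y+a_1v)+(x-e)$, where $y+a_1v=(\lambda+a_1)v+\lambda\theta u$ is orthogonal to $x$. Therefore
$$\begin{aligned}
s_2^2&\ge|y+a_1v|^2+|e|^2-2|x||e|-2(\lambda+a_1)\,v\cdot e-2\lambda\theta\,u\cdot e\\
&\ge|y+a_1v|^2+\Big(1-\frac{\lambda+a_1}{s_2}\Big)|e|^2-CE\\
&\ge|y+a_1v|^2-CE .
\end{aligned}$$
On the other hand,
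$$|y+a_1v|^2\ge(1-\delta)^2s_1^2+2a_1\lambda(1-\theta)\ge s_1^2+2a_1s_1-CE.$$
Since $s_1^2-s_2^2\ge2s_1(s_1-s_2)-\Gamma^2$, we obtain, for some $C_0\ge1$,
$$a_1+s_1-s_2\le C_0E.$$

Exchanging the tubes gives $a_2+s_2-s_1\le C_0E$, where $a_2=\max_{A_2}d(\cdot,A_1)$. Thus $a_1+a_2\le2C_0E$ and $|s_1-s_2|\le C_0E$, so $\Gamma\le3C_0E$. Take $\theta$ and $c_*$ at most $1/(12C_0)$. Then $\Gamma\le\Gamma/2+3C_0(\delta+\sqrt{\delta\Gamma})$, and so $\Gamma\le C\delta$. $\square$

### Proof of Theorem 4.1

For large $n$ the tube $(M,\sigma)$ is admissible, and the loss is always at most $C\log n$. It is therefore enough to work on the event of Proposition 3.3. There, both $(M,\sigma)$ and $(\hat M,\hat\sigma)$ have maximal spacing smaller than $\Delta=C\gamma_n$. Call them $(A_1,s_1)$ and $(A_2,s_2)$, in either order.

The balls give a first, rough comparison. Every point of $A_1\oplus s_1$ lies in a ball probe of radius $\Delta^{1/D}s_1$, and this probe contains a sample point. Hence
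$$A_1\oplus s_1\subset A_2\oplus(s_2+\varepsilon_n),\qquad \varepsilon_n=2\Delta^{1/D}\log n.$$
For large $n$ we have $\varepsilon_n<1/\log n$, so $s_2+\varepsilon_n<\operatorname{reach}(A_2)$.

Let $q\in A_1$ and write $q=q'+av$, where $a=d(q,A_2)$, $q'\in A_2$ and $v\in N_{q'}(A_2)$ is a unit vector. The points $q'+tv$ with $a\le t\le a+s_1$ belong to $A_1\oplus s_1$. Their distance to $A_2$ equals $t$ as long as $t\le\operatorname{reach}(A_2)$. This forces $a+s_1\le s_2+\varepsilon_n$. Using both orders,
$$d_H(\hat M,M)+|\hat\sigma-\sigma|\le3\varepsilon_n\to0.$$

Proposition 3.4 now applies with $\delta=\Delta/\theta^D$, and bounds the left side by $C\gamma_n$. $\square$

### Proof of Theorem 4.2

We put many small bumps with unknown signs on a flat piece of manifold. Kim and Zhou (2015) also obtain a logarithmic factor from many bumps. Here each bump alters the density on a whole ball of radius about $\sigma$. We confine its effect to a thin shell by matching moments, through a Borsuk–Ulam argument in the manner of Hobby and Rice (1965).

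**The manifolds.** Write points as $(x,y)\in\mathbb R^d\times\mathbb R^{D-d}$ and fix a unit vector $e\in\mathbb R^{D-d}$. Let $M_0$ be a smooth compact $d$-manifold without boundary that has reach larger than $\tau$ and contains the disc $\{(x,0):|x|\le2+3\sigma\}$. For this theorem we take a large dilation $\Sigma$ of a smooth connected closed hypersurface of $\mathbb R^{d+1}$ with a flat piece. Lemmas 5.2 and 5.3 hold for any such $M_0$.

Let $h\to0$, let $c_0$ be a small constant, and put $L=\lceil4d+4\beta+8\rceil$. For a smooth function $\varphi$ supported in the unit ball of $\mathbb R^d$, set
$$g(u)=c_0h^2\varphi(u/h),\qquad d\lambda(u)=\sqrt{1+|\nabla g(u)|^2}\;\mathbf 1\{|u|\le h\}\,du.$$
The finitely many integrals $\int u^\alpha g^l\,d\lambda$, with $l$ odd and $|\alpha|+l\le2L$, are odd continuous functions of $\varphi$. Let $\varphi$ range over the sup-norm unit sphere of a fixed space of sufficiently large finite dimension. By the Borsuk–Ulam theorem, some $\varphi$ makes all these integrals vanish. It may depend on $h$, but $\|\varphi\|_\infty=1$ and $\|\varphi\|_{C^2}\le C$. For every polynomial $Q$ of degree at most $2L$,
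$$\int\big[Q(u,g(u))-Q(u,-g(u))\big]\,d\lambda(u)=0.\tag{4}$$

Put $J=\lfloor h^{-1/4}\rfloor$ and $x_j=(jh^{1/4},0,\dots,0)$ for $1\le j\le J$. For $\omega\in\{-1,1\}^J$, let $M_\omega$ be the image of $M_0$ under
$$\Phi_\omega(x,y)=\Big(x,\ y+\vartheta(y)\sum_j\omega_jg(x-x_j)\,e\Big),$$
where $\vartheta$ is a fixed smooth function supported in $\{|y|<\tau\}$ with $\vartheta(0)=1$. By (2), the only points of $M_0$ that move are in the disc.

We have $\|D\Phi_\omega-I\|\le Ch$ and $\|D^2\Phi_\omega\|\le Cc_0$. Suppose a diffeomorphism of $\mathbb R^D$, its inverse and its derivative have Lipschitz constants $l_1,l_2,l_3$. Then it maps a set of reach larger than $r$ to a set of reach at least $l_2^{-2}(l_1/r+l_3)^{-1}$ (Federer, 1959, Theorem 4.19). So $\operatorname{reach}(M_\omega)\ge\tau$ if $c_0$ and $h$ are small. Since the slopes tend to zero,
$$d_H(M_\omega,M_{\omega'})\ge c_0h^2\qquad\text{for }\omega\ne\omega'.\tag{5}$$

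Let $\xi$ be uniform on $M_\omega$, let $k=k_\beta$, and let $p_\omega$ be the density of $X$. The volume of $M_\omega$ does not depend on $\omega$ and converges to that of $M_0$. Put $\chi(s)=s^\beta\mathbf 1\{s>0\}$. Changing the sign $\omega_j$ changes $p_\omega(x,y)$ by a bounded multiple of $F(x-x_j,y)$, where
$$F(x,y)=\int\big[\chi(T+\zeta_+)-\chi(T+\zeta_-)\big]\,d\lambda(u),$$
$$T=\sigma^2-|y|^2-|x|^2,\qquad \zeta_\pm=2x\cdot u-|u|^2-g(u)^2\pm2g(u)\,y\cdot e .$$
Call $\{\sigma^2-|y|^2<400h^2\}$ the *edge* and its complement the *bulk*. In the bulk put $\rho=(\sigma^2-|y|^2)^{1/2}\ge20h$.

**Lemma 5.2.** For small $c_0$ and $h$:

(a) On the edge, $|F|\le Ch^{d+2\beta}$, and $F$ vanishes outside a set of volume $Ch^{d+2}$.

(b) In the bulk, $F=0$ for $|x|>2\rho$, and $\int F(x,y)^2dx\le Ch^{2d+2\beta+3}\rho^{d+2\beta-3}$.

(c) If $|T|>\sqrt h$, then $|F|\le Ch^{2d+2\beta+4}$.

*Proof.* We may assume $|y|\le\sigma+c_0h^2$, since otherwise $F=0$. For small $c_0$ we then have $|g^2\mp2g\,y\cdot e|\le h^2$. So both arguments of $\chi$ are within $h^2$ of
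$$s(u)=T+2x\cdot u-|u|^2=\sigma^2-|y|^2-|x-u|^2.$$

On the edge, $F\ne0$ requires $\sigma^2-|y|^2>-h^2$ and $|x|\le22h$, and the arguments of $\chi$ are at most $401h^2$. This proves (a). It also shows that $|T|\le Ch^2$ at the points of the edge where $F\ne0$.

In the bulk, $F\ne0$ requires $|x|\le\rho+2h\le2\rho$. Then $|\zeta_\pm|\le W:=5\rho h$. If $T<-2W$, then $F=0$. Two cases remain.

Suppose $|T|\le2W$. Then $|x|^2\ge\rho^2/2$, so the derivative of $s(u)$ in the direction of $x$ is at least $2|x|-2h\ge\rho$. Also $|s(u)|\le3W$. Integrating first in that direction, and using that $\chi$ is nondecreasing,
$$|F|\le\frac{Ch^{d-1}}\rho\int_{-3W}^{3W}\big[\chi(s+h^2)-\chi(s-h^2)\big]ds\le\frac{Ch^{d+1}W^\beta}{\rho}\le Ch^{d+2}W^{\beta-1}.$$

Suppose $T>2W$. Subtract from $\zeta\mapsto\chi(T+\zeta)$ its Taylor polynomial of degree $L$ at zero. By (4), this does not change $F$. The derivative of the remainder is at most $CT^{\beta-1-L}W^L$ in absolute value on $[-W,W]$, and $|\zeta_+-\zeta_-|\le2h^2$. Hence
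$$|F|\le Ch^{d+2}\,T^{\beta-1-L}\,W^L.\tag{6}$$

If $|T|>\sqrt h$ and $F\neq0$, we are in this last case, because $W\le5\sigma h$. Then (6) is at most $Ch^{L/2}$, which gives (c).

Finally, $L\ge\beta$ and $|T|\ge\rho\,\big|\rho-|x|\big|$. The two cases therefore combine into
$$|F(x,y)|\le Ch^{d+2}(\rho h)^{\beta-1}\Big(1+\frac{\big|\rho-|x|\big|}h\Big)^{-1}.$$
The square of the last factor has integral at most $C\rho^{d-1}h$ over $|x|\le2\rho$. This proves (b). $\square$

Given $\omega$, write $p=p_\omega$, let $p_j$ be the density obtained by changing the $j$th sign, and put $\eta_j=|\sqrt{p_j}-\sqrt p|$. Norms and inner products are those of $L^2(\mathbb R^D)$. We use the bounds
$$\eta_j^2\le|p_j-p|\qquad\text{and}\qquad\eta_j^2\le(p_j-p)^2/p.\tag{7}$$

**Lemma 5.3.** Let $\varepsilon=1/(10(2d+2\beta+3))$. Suppose that $h^{2d+2\beta+3}\le\log n/n$, and that $n\|\eta_j\|^2\le\varepsilon\log n$ for all $\omega$ and $j$. Then, for large $n$, every estimator satisfies $\max_\omega\mathbb E_\omega d_H(\tilde M,M_\omega)\ge c_0h^2/4$.

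*Proof.* Consider the shells
$$G_j=\big\{(x,y):\ \big|\sigma^2-|y|^2-|x-x_j|^2\big|\le\sqrt h\big\}.$$
Fix a point, and let $t$ be its first coordinate. Membership in $G_j$ confines $|t-jh^{1/4}|$ to a fixed interval of length at most $\sqrt2\,h^{1/4}$. So each point lies in at most four shells. By Lemma 5.2(c) and (7), the integral of $\eta_j^2$ outside $G_j$ is at most $Ch^{2d+2\beta+4}$. Therefore
$$n\Big\|\frac1J\sum_j\eta_j\Big\|^2\le\frac{8\varepsilon\log n}J+Cnh^{2d+2\beta+4}\le Ch^{1/4}\log n.\tag{8}$$

Let $U_j=\prod_i\sqrt{p_j(X_i)/p(X_i)}$ and $a_j=\int\sqrt{pp_j}=1-\|\eta_j\|^2/2$. Then $\mathbb E_\omega U_j=a_j^n\ge n^{-\varepsilon}$. For all $j,l$,
$$\int\sqrt{p_jp_l}\le a_j+a_l-1+\langle\eta_j,\eta_l\rangle\le a_ja_l+\langle\eta_j,\eta_l\rangle.$$
Since $a_ja_l\ge1/2$ and $e^t\le1+te^t$, it follows that
$$\frac{\mathbb E_\omega U_jU_l}{(a_ja_l)^n}\le e^{2n\langle\eta_j,\eta_l\rangle}\le1+2n^{1+2\varepsilon}\langle\eta_j,\eta_l\rangle .$$

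By (8), the variable $J^{-1}\sum_jU_j/a_j^n$ has mean one and variance at most $Cn^{2\varepsilon}h^{1/4}\log n$, which tends to zero. So, with probability tending to one uniformly in $\omega$,
$$\sum_jU_j^2\ge\frac1J\Big(\sum_jU_j\Big)^2\ge\frac{Jn^{-2\varepsilon}}4\longrightarrow\infty.$$

Give $\omega$ the uniform prior. The posterior probability $\Pi(\omega\mid\mathcal X_n)$ of the true value is at most $1/\sum_jU_j^2$, so it tends to zero in probability. For any estimator $\tilde\omega$ and large $n$,
$$\mathbb P(\tilde\omega=\omega)\le\tfrac14+\mathbb P\big(\Pi(\omega\mid\mathcal X_n)>\tfrac14\big)\le\tfrac12.$$
Let $M_{\tilde\omega}$ be a manifold of the family nearest to $\tilde M$. By (5), $\tilde\omega\ne\omega$ implies $d_H(\tilde M,M_\omega)\ge c_0h^2/2$. $\square$

It remains to bound $\|\eta_j\|$. Let $(x,y)$ be in the bulk with $|x-x_j|\le2\rho$. The points of the perturbed disc above $\{u:|u-x|\le\rho/2\}$ have squared distance at most $\sigma^2-\rho^2/2$ from $(x,y)$. Hence $p(x,y)\ge c\rho^{d+2\beta}$. Polar coordinates give, for any real $\alpha$,
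$$\int_{\rho\ge20h}\rho^\alpha\,dy\le C\Big(1+\int_{20h}^\sigma\rho^{\alpha+1}d\rho\Big).\tag{9}$$

Use the first bound in (7) on the edge and the second in the bulk. By Lemma 5.2 and (9),
$$\|\eta_j\|^2\le Ch^{2d+2\beta+2}+Ch^{2d+2\beta+3}\int_{\rho\ge20h}\rho^{-3}dy\le Ch^{2d+2\beta+2}.$$
Lemma 5.3 thus applies with $h^{2d+2\beta+2}=c_1\log n/n$ and $c_1$ small. Since $h^2$ is then a constant multiple of $\gamma_n$, the theorem follows. $\square$

### Proof of Theorem 4.4

**Part (a).** The Fourier transform of $k_\beta$ has zeros. Deconvolution with such errors is known to benefit from tail or support restrictions on the target, see Belomestny and Goldenshluger (2021). We use the compact support of $\mu$ through the next lemma. Let $\|\cdot\|_{H^s}$ be the Sobolev norm and put $\kappa=(D+1)/2+\beta$.

**Lemma 5.4.** For every smooth compactly supported $f$ there is a function $g_f$ such that, for all models in $\mathcal P_0$,
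$$\mathbb E\,g_f(X)=\int f\,d\mu,\qquad \mathbb E\,g_f(X)^2\le C\|f\|_{H^\kappa}^2.$$

*Proof.* The Fourier transform $\hat k_\beta(t)$ is a multiple of $|t|^{-D/2-\beta}J_{D/2+\beta}(\sigma|t|)$, where $J_\nu$ is the Bessel function, and
$$J_\nu(r)=\sqrt{2/(\pi r)}\,\cos(r-\nu\pi/2-\pi/4)+O(r^{-3/2}),$$
see Stein and Weiss (1971, Chapter IV). So $|\hat k_\beta(t)|\ge c(1+|t|)^{-\kappa}$ on a union $\mathcal E$ of equally spaced shells of constant width.

The set $\mathcal E$ is thick: every ball of some fixed radius meets it in a volume bounded below. The theorem of Logvinenko and Sereda (1974) states that then $\|G\|_{L^2}\le C\|G\|_{L^2(\mathcal E)}$ for all $G\in L^2$ with spectrum in a fixed ball.

Let $w=(1+|\cdot|)^{-\kappa}*|\hat\phi|^2$, where $\phi\ne0$ is smooth with compact support. This function is comparable to $(1+|t|)^{-\kappa}$, belongs to $L^2$, and has compact spectrum. For a finite signed measure $m$ on $B_R[0]$, apply the theorem to $G=\hat mw$. This gives
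$$\Big|\int f\,dm\Big|\le C\|f\|_{H^\kappa}\|\hat mw\|_{L^2}\le C\|f\|_{H^\kappa}\|\hat mw\|_{L^2(\mathcal E)}\le C\|f\|_{H^\kappa}\|k_\beta*m\|_{L^2}.$$
So $k_\beta*m\mapsto\int f\,dm$ is a well defined bounded functional on a subspace of $L^2$. It is represented by some $g_f$ with $\|g_f\|_{L^2}\le C\|f\|_{H^\kappa}$. The density $k_\beta*\mu$ of $X$ is bounded, and both claims follow. $\square$

Consider a family of test functions whose cardinality is polynomial in $n$. Estimate each $\mathbb E g_f(X)$ by the median of the means of $B=\lceil C\log n\rceil$ blocks of the sample. The error exceeds a constant times $(B\,\mathbb Eg_f(X)^2/n)^{1/2}$ with probability at most $e^{-B/8}$, see Lugosi and Mendelson (2019). So, with probability at least $1-n^{-2}$, all the errors are at most $C\|f\|_{H^\kappa}\sqrt{\log n/n}$.

Let $(\tilde M,\tilde\mu)$ be any pair allowed in $\mathcal P_0$ whose integrals agree with the estimates within these bounds. If there is none, put $\tilde M=\{0\}$. The loss is bounded, so we work on the event above. There the true pair qualifies, and
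$$\Big|\int f\,d(\mu-\tilde\mu)\Big|\le C\|f\|_{H^\kappa}\sqrt{\log n/n}.\tag{10}$$
The families below depend on finitely many bounded parameters, with Lipschitz constant at most $Cn$ in the sup norm. We use nets of mesh $n^{-2}$. The resulting bounds then extend to all values of the parameters, with a negligible error $C/n$.

Fix a smooth $\psi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and vanishes beyond $1$. Let $h^{2d+2\beta+3}=\log n/n$. For $q\in B_R[0]$ and unit vectors $v$, use the functions
$$\Psi(z)=\psi(|z-q|/h),\qquad f(z)=\Psi(z)\,v\cdot(z-q)/h.$$
Their $H^\kappa$ norms are at most $Ch^{D/2-\kappa}=Ch^{-1/2-\beta}$. So the right side of (10) is at most $Ch^{d+1}$.

Let $q\in M$ maximize the distance to $\tilde M$, and call this distance $a$. By (M), $\int\Psi\,d\mu\ge ch^d$. By (10), $\int\Psi\,d\tilde\mu\ge ch^d/2$, and in particular $a\le h$. Take $q'$ and $v$ from Lemma 5.1. As $M$ has no boundary, $-v$ is also normal to $M$ at $q$. Inside $B_{2h}[q]$, (2) gives
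$$v\cdot(z-q)\ge-Ch^2\ \text{ on }M,\qquad v\cdot(z-q)=v\cdot(z-q')-a\le Ch^2-a\ \text{ on }\tilde M.$$
Therefore
$$Ch^{d+1}\ge\int f\,d(\mu-\tilde\mu)\ge c\,a\,h^{d-1}-Ch^{d+1},\tag{11}$$
and $a\le Ch^2$. The roles of $M$ and $\tilde M$ can be exchanged, so $d_H(\tilde M,M)\le Ch^2$. This proves (a) unless $(d,\beta)=(1,0)$.

If $(d,\beta)=(1,0)$, keep the previous family and add a second one, now with $h=n^{-1/5}$. For orthogonal unit vectors $u,v$, write $z-q=xu+y$ with $y\perp u$, and set
$$\Psi_t(z)=\psi(|x|/h)\,\psi(|y|/t),\qquad f_t(z)=\Psi_t(z)\,v\cdot y/h.$$
Let $\Psi$ and $f$ be the averages of these functions over the dyadic $t\in[h^{3/2},h]$. The number of terms is of order $\log n$.

Scaling gives $\|f_t\|_{H^s}\le Ch^{-1/2}t^{\kappa-s}$ for each fixed $s\ge0$. So, for $t\le t'$,
$$|\langle f_t,f_{t'}\rangle_{H^\kappa}|\le\|f_t\|_{H^{\kappa-1}}\|f_{t'}\|_{H^{\kappa+1}}\le Ch^{-1}\,t/t'.$$
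Hence $\|f\|_{H^\kappa}^2\le C/(h\log n)$, and the right side of (10) is at most $Ch^2$.

Take $q,q',v$ as before and $u$ tangent to $M$ at $q$. The first family gives $d_H(\tilde M,M)=o(h^{3/2})$. So $\Psi=1$ on $\tilde M\cap B_{h/4}[q']$, and $\int\Psi\,d\tilde\mu\ge ch$. Thus (11) holds with the new $h$. Exchanging $M$ and $\tilde M$ as before, we get $d_H(\tilde M,M)\le Cn^{-2/5}$.

**Part (b).** We repeat the proof of Theorem 4.2 with another $M_0$. There are $\tau'>\tau$ and a finite $2\tau'$-separated set $\Lambda\subset\mathbb R^{D-d}$ containing $0$ such that $d(y,\Lambda)<\sigma$ for all $|y|\le\sigma$:

- If $\sigma>2\tau$, take $2\tau'<\sigma$ and a maximal $2\tau'$-separated subset of $\{|y|\le\sigma\}$ that contains $0$.
- If $D-d=1$ and $\sigma>\tau$, take $\tau'<\sigma$ and $\Lambda=\{0,\pm2\tau'\}$.

Dilate $\Sigma\subset\mathbb R^{d+1}$ until its reach exceeds $\tau'+\max_{a\in\Lambda}|a|$. Let $\nu$ be its unit normal field, equal to the basis vector $e_{d+1}$ on the flat disc. Define
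$$M_0=\{q+a_1\nu(q)+a_2e_{d+2}+\dots+a_{D-d}e_D:\ q\in\Sigma,\ a\in\Lambda\}.$$
The open normal discs of $M_0$ of radius $\tau'$ lie inside the disjoint normal discs of $\Sigma$, and they do not meet each other because $\Lambda$ is separated. So $\operatorname{reach}(M_0)\ge\tau'>\tau$.

This manifold contains the discs $\{(x,a):|x|\le2+3\sigma\}$ for all $a\in\Lambda$. By the choice of $\Lambda$ and compactness, $p\ge c$ on the support of $p_j-p$ when $h$ is small. The second bound in (7) can now be used everywhere, and Lemma 5.2 gives
$$\|\eta_j\|^2\le C\int F^2\le Ch^{3d+4\beta+2}+Ch^{2d+2\beta+3}\int_{\rho\ge20h}\rho^{d+2\beta-3}dy.$$
By (9), this is at most $Ch^{2d+2\beta+3}$ if $(d,\beta)\ne(1,0)$, and at most $Ch^5\log(1/h)$ otherwise. Apply Lemma 5.3 with $h^{2d+2\beta+3}=c_1\log n/n$ in the first case and $h^5=c_1/n$ in the second, with $c_1$ small. In both cases $h^2$ is a constant multiple of $\gamma_n^*$. $\square$
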